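# Optimal control in the impulse regime: cost, range and defect density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auxiliary fields can suppress the defects created at a quantum phase transition, but their strength and range are limited. Counterdiabatic driving becomes cheaper when it is confined to the Kibble-Zurek impulse regime. We determine what the best control in that regime can achieve. For an Ising chain ramped in a time $\tau$, we find the exact maximal fidelity at any given cost, over all controls quadratic in the fermions. Unit fidelity is cheaper, by a factor of order $\ln\tau$, than counterdiabatic impulse control, which still leaves a finite fraction of the defects. Above this cost threshold, we prove that the least defect density for uniform, spin-flip symmetric controls of range $M$ and cost $c$ per spin is of order $1/(\sqrt\tau+M^2c)$, down to densities of order $\tau^{-2}$. The lower bound allows arbitrary many-body interactions, and an explicit pulse sequence attains it. At equal cost, the $1/M$ law of local counterdiabatic driving is thus improved to $1/M^2$.

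## I. Introduction

Ground states are commonly prepared by slowly changing a Hamiltonian. When the path crosses a critical point the gap closes, and a large system becomes excited at any finite rate. Shortcuts to adiabaticity counter this with additional fields [1]. The standard example is counterdiabatic (CD) driving, which cancels every transition at every instant [2].

Near criticality, CD driving demands two resources. One is intensity, usually measured by the time-integrated norm of the control [3]. The other is range. Exact CD driving crosses the Ising transition at finite cost per spin, but only with arbitrarily long spin strings [4,5]. Local approximations [6] have convergence guarantees in terms of the gap [7]. For a critical crossing, Grabarits and del Campo showed that local CD driving of range $M$ leaves a defect density proportional to $1/M$ when the ramp time satisfies $\tau\ll M^2$, and does not change the uncontrolled scaling when $\tau\gg M^2$ [8].

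The Kibble-Zurek mechanism (KZM) attributes the defects to a short impulse regime around the critical point [9]. Carolan, Kiely and Campbell proposed switching on the CD term only there [10]. They computed the savings and found good fidelities numerically, for the Landau-Zener model and for short Ising chains. These works assess particular controls. They leave open how small the cost can be, and how few defects are possible at a given cost and range.

We answer both questions for the ramp studied in Ref. [10]. We first obtain the exact trade-off between cost and fidelity for free-fermion controls, and show that the optimum can be placed entirely within the impulse regime. We then establish our main result, Eq. (13), which gives the least defect density as a function of ramp time, cost and range, up to constant factors. Proofs that do not fit in the text are given in the appendices.

## II. Preliminaries

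### A. Kibble-Zurek mechanism

We set $\hbar=1$. A parameter $g$ of the Hamiltonian $H_0$ is swept linearly and reaches its critical value at $t=0$. If $\gamma(t)$ is the gap, the impulse regime consists of the times with $|t|\le1/\gamma(t)$.

We need a quantitative form of adiabaticity outside this regime. Call $\arccos|\langle\psi|\phi\rangle|$ the angle between two states. Let $H_0=z(t)\sigma^z+x\sigma^x$ with $z$ linear in time. A system that starts an interval in an eigenstate ends it within an angle

$$\sup_t\frac{|x\dot z|}{2(x^2+z^2)^{3/2}}\tag{1}$$

of the corresponding instantaneous eigenstate.

To see this, pass to the adiabatic frame. The effective field is tilted from the axis by $\beta(t)$, where $\tan\beta$ is the function in Eq. (1). The angle between the Bloch vector and this field changes no faster than $|\dot\beta|$. As $\beta$ is unimodal, the Bloch vector ends within $\beta(t_1)+\int|\dot\beta|dt+\beta(t_2)=2\sup\beta$ of the axis. Angles between states are half the Bloch angles.

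### B. Counterdiabatic driving and general controls

The system evolves under $H_0(t)+V(t)$, with a traceless control $V$. For the two-level Hamiltonian above, CD driving is the choice

$$V=-\frac{x\dot z}{2(x^2+z^2)}\,\sigma^y .$$

By *impulse CD driving* we mean the protocol of Ref. [10] with sharp switching: this term acts in the impulse regime and vanishes elsewhere. We shall optimise over $V$ itself, with the ramp held fixed.

### C. Figures of merit

The system starts in its ground state. We consider the fidelity $\mathcal F$ with the final ground state and, for $N$ spins, the defect density $n$, which is the final number of quasiparticles per spin. The cost per spin is

$$c=\frac1N\int\|V(t)\|\,dt,\tag{2}$$

where $\|\cdot\|$ is the operator norm. For the controls treated in Ref. [10], the cost defined there equals $\sqrt2Nc/\tau$, so cost ratios agree. We write $x_+=\max(x,0)$.

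## III. Landau-Zener model

For $H_0=\Delta\sigma^x+g(t)\sigma^z$, the variables $s=g/\sqrt{\dot g}$ and $\kappa=\Delta/\sqrt{\dot g}$ give

$$i\partial_s\psi=(s\sigma^z+\kappa\sigma^x)\psi.\tag{3}$$

Let $U(t)$ be the uncontrolled propagator and $\cos^2\vartheta$ the uncontrolled fidelity. In the interaction picture the state starts at $|\phi\rangle$, the target is a fixed state $\cos\vartheta|\phi\rangle+\sin\vartheta|\phi_\perp\rangle$, and the angular speed is at most $\|V\|$. Hence

$$\mathcal F\le\cos^2[(\vartheta-c)_+].\tag{4}$$

For $c\le\vartheta$, equality holds for

$$V(t)=ic\,S(t)\,U(t)\big(|\phi_\perp\rangle\langle\phi|-|\phi\rangle\langle\phi_\perp|\big)U^\dagger(t),\tag{5}$$

where $S\ge0$ is any envelope of unit area. In particular, $S$ may be smooth and supported in the impulse regime. This geodesic argument is familiar from quantum navigation [11].

For an infinite sweep the optimal control has a closed form. The solution of Eq. (3) that starts in the ground state has the parabolic cylinder function

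$$e^{-\pi\kappa^2/8}D_{-i\kappa^2/2}(-\sqrt2e^{i\pi/4}s)$$

as its upper component. Its Bloch vector at $s=0$ is $(-\cos\theta\cos\chi,\,-\cos\theta\sin\chi,\,\sin\theta)$, where [12]

$$\theta=\arcsin e^{-\pi\kappa^2/2},\qquad \chi=\frac\pi4+\arg\frac{\Gamma(1/2+i\kappa^2/4)}{\Gamma(1+i\kappa^2/4)}.\tag{6}$$

The solution that ends in the ground state is $\sigma^x\psi^*(-s)$. At $s=0$ it has the same Bloch vector with the $z$ component reversed. The kick $e^{-iG}$, with

$$G(\kappa)=\theta\,(\sin\chi\,\sigma^x-\cos\chi\,\sigma^y),\tag{7}$$

joins the two solutions and gives $\mathcal F=1$ at the minimal cost $\theta$. Kicks of fixed area $\pi/2$ were studied in Ref. [13], where the same phase $\chi$ appears.

Impulse CD driving costs $\arctan(s_0/\kappa)$, where $2s_0\sqrt{s_0^2+\kappa^2}=1$. For slow sweeps this falls as $1/(2\kappa^2)$, whereas $\theta$ falls exponentially. As an example from Ref. [10], sweep $g$ from $-10\Delta$ to $10\Delta$ in a time $25/\Delta$. Full CD driving costs $1.47$, impulse CD driving costs $0.36$, and perfect transfer with Eq. (5) costs $0.14$. By Eq. (1), the finite endpoints change the last value by less than $10^{-3}$.

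## IV. Transverse-field Ising model

We now take a ring with $N$ even and

$$H_0=-\sum_{i=1}^N\big[g(t)\sigma_i^x+\sigma_i^z\sigma_{i+1}^z\big],\qquad g=1+\frac{2t}\tau,\qquad|t|\le\frac\tau2.\tag{8}$$

The impulse regime is $|t|\le\sqrt{\tau/8}$ [10]. In the even sector of $\Pi=\prod_i\sigma_i^x$, the Jordan-Wigner transformation gives one two-level system for each $k=\pi/N,3\pi/N,\dots,\pi-\pi/N$:

$$H_k=2(g-\cos k)\sigma^z+2\sin k\,\sigma^x.\tag{9}$$

This is Eq. (3) with $s=\sqrt\tau(g-\cos k)$ and $\kappa=\sqrt\tau\sin k$. Let $\sin^2\vartheta_k$ be the uncontrolled excitation probability of mode $k$. For slow ramps the uncontrolled defect density is $n_{\rm KZ}=1/(2\pi\sqrt\tau)$ [9].

We first allow any control that is quadratic in the fermions, with its norm taken on Fock space. It may be inhomogeneous, have any range, and act throughout the ramp.

**Result 1.** *Let $c_*=N^{-1}\sum_{k>0}\vartheta_k$. For every $N$, every $\tau$ and every cost $0<c\le c_*$, the largest fidelity attainable with quadratic controls is*

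$$\mathcal F_{\max}=\prod_{k>0}\cos^2\min(\vartheta_k,\alpha),\qquad\text{where}\quad\sum_{k>0}(\vartheta_k-\alpha)_+=Nc.\tag{10}$$

*It is attained by a smooth control supported in the impulse regime.*

The optimal control applies Eq. (5) to mode $k$ with cost $(\vartheta_k-\alpha)_+$. Appendix A shows that mixing different modes cannot do better. Thus $c_*$ is the exact cost of unit fidelity. As $N\to\infty$,

$$c_*=I\,n_{\rm KZ}+O(1/\tau),\qquad I=\int_0^\infty\theta(\kappa)\,d\kappa\approx0.846.\tag{11}$$

Removing all Kibble-Zurek defects therefore takes an action of about $0.846\hbar$ per defect. The threshold is sharp: for fixed $\delta>0$, a quadratic control with $c\le(1-\delta)c_*$ leaves a density at least of order $\tau^{-1/2}$.

In comparison, impulse CD driving has

$$c_{\rm imp}\simeq\frac{1+\frac12\ln(8\tau)}{\sqrt2}\,n_{\rm KZ},\tag{12}$$

so $c_{\rm imp}/c_*$ diverges. It also leaves a nonzero fraction of the defects as $\tau\to\infty$, and its fidelity therefore decays exponentially with $N$. These statements are derived in Appendix A.

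We turn to controls of finite range, and no longer require them to be quadratic. A control is *admissible of range $M$* if it is translation invariant, commutes with $\Pi$, and is a combination of Pauli strings that each lie within $M+1$ consecutive sites. The case $M=1$ consists of fields and nearest-neighbour couplings. Let $n_{\min}$ be the infimum of the defect density over admissible controls of range $M$ and cost at most $c$ that act only in the impulse regime. The limit $N\to\infty$ is taken at fixed $\tau$, $M$ and $c$.

**Result 2.** *There is an absolute constant $a>0$, and for each $\delta>0$ there are constants $A_\delta$ and $\tau_\delta$, such that*

$$\boxed{\ \frac{a}{\sqrt\tau+M^2c}\ \le\ n_{\min}\ \le\ \frac{A_\delta}{\sqrt\tau+M^2c}\ }\tag{13}$$

*for all $\tau\ge\tau_\delta$, all $M\ge1$ and all $(1+\delta)c_*\le c\le\tau^2/M^2$.*

The factor $M^2$ has a simple origin. A control of range $M$ can be concentrated on momenta $k\lesssim1/M$, where its amplitude is $M$ times its norm per spin. It varies on the momentum scale $1/M$, so the group velocity it induces gains a second factor of $M$. It can therefore build correlations over a distance $M^2c$.

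Result 2 follows from two bounds. From here on, $C$ denotes an absolute constant that may change from line to line. Appendix B proves that every admissible control supported in $|t|\le T_w$ leaves

$$n\ge\frac1{C\,(T_w+\sqrt\tau+M+M^2c)}.\tag{14}$$

Appendix C constructs, for large $\tau$ and any $\sqrt\tau\le R\le\tau^2$, an admissible quadratic control in the impulse regime with

$$n\le\frac CR,\qquad\text{cost}\le c_*+\frac C\tau+\frac{CR}{M^2}.\tag{15}$$

For the lower bound in Eq. (13), set $T_w=\sqrt{\tau/8}$ in Eq. (14). The term $M$ can be absorbed because $2M\le\sqrt\tau+M^2/\sqrt\tau$ and $c\ge c_*$. For the upper bound, take $R=\delta M^2c/[2(1+\delta)C]$, with $C\ge1$ from Eq. (15). This respects the budget for large $\tau$. If $R<\sqrt\tau$, the choice $V=0$ already suffices.

The table compares the orders of magnitude for slow ramps.

| Protocol | Range | Cost per spin | Defect density |
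|---|---|---|---|
| Full CD [4] | unbounded | $1$ | $0$ |
| Impulse CD [10] | unbounded | $\tau^{-1/2}\ln\tau$ | $\tau^{-1/2}$ |
| Local CD [8] | $M$ | $1$ | $1/(\sqrt\tau+M)$ |
| Result 1 | unbounded | $\tau^{-1/2}$ | $0$ |
| Result 2 | $M$ | $c$ | $1/(\sqrt\tau+M^2c)$ |

At a cost of order one, a density $\tau^{-2}\ll n\ll\tau^{-1/2}$ requires a range of order $n^{-1/2}$, against $n^{-1}$ for local CD driving. Kibble-Zurek scaling is overcome once $M\gg\tau^{1/4}$, whereas local CD driving needs $M\gg\tau^{1/2}$. For $M=1$, the decay as $1/c$ parallels the optimal density $1/(2p+2)$ of alternating Ising circuits of depth $p$ [14].

## V. Conclusion

For quadratic controls of unrestricted range, confinement to the impulse regime entails no loss: the best fidelity at any cost can be reached there. The CD term is not the optimal field to use in that regime, since it costs logarithmically more than perfect transfer and still leaves defects. With finite range, cost and range enter through the single length $M^2c$, and interacting controls cannot improve this scaling.

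The results have limits. The exact threshold $c_*$ is proved for quadratic controls only. The constants in Eq. (13) are not optimised, and those given by our construction are large. Its pulses are short and intense, which Eq. (2) does not penalise. We also make no claim of optimality below densities of order $\tau^{-2}$, the level set by the abrupt ends of the ramp.

## Appendix A: Cost expressions

### 1. Optimality of Eq. (10)

Write $V=\frac12\Psi^\dagger h\Psi$, where $\Psi$ collects the $2N$ annihilation and creation operators. Diagonalising $V$ gives $\|V\|=\frac14\operatorname{tr}|h|$. The interaction picture preserves both the quadratic form and the norm.

The state is Gaussian and is described by the involution $\Sigma=2\langle\Psi\Psi^\dagger\rangle-1$, which obeys $\dot\Sigma=-i[h,\Sigma]$. Let $\Sigma_f$ describe the fixed target. The unitary $W=\Sigma\Sigma_f$ has eigenvalues $e^{\pm2i\varphi_j}$, where $\varphi_1,\dots,\varphi_N\in[0,\pi/2]$ are the principal angles [15]. The standard Bogoliubov formulas [16] read

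$$\mathcal F=\prod_j\cos\varphi_j,\qquad Nn=\sum_j\sin^2\varphi_j .$$

Initially the $\varphi_j$ are the $\vartheta_k$, each occurring twice.

Let $f$ have Lipschitz constant $\lambda$ on $[0,\pi/2]$, and set $\tilde f(e^{\pm2i\varphi})=f(\varphi)$. This function has Lipschitz constant $\lambda/2$ on the circle. Since $\dot WW^{-1}=-i(h-\Sigma h\Sigma)$,

$$\Big|\frac d{dt}\operatorname{tr}\tilde f(W)\Big|\le\frac\lambda2\operatorname{tr}|h-\Sigma h\Sigma|\le4\lambda\|V\|$$

when $\tilde f$ is smooth. The integrated inequality extends to Lipschitz functions by smoothing. As $\operatorname{tr}\tilde f(W)=2\sum_jf(\varphi_j)$, the final angles satisfy

$$\sum_jf(\varphi_j)\ge2\sum_{k>0}f(\vartheta_k)-2\lambda Nc.\tag{A1}$$

Choose $f(\varphi)=-\ln\cos\min(\varphi,\alpha)+(\varphi-\alpha)_+\tan\alpha$. It has $\lambda=\tan\alpha$, and it lies below $-\ln\cos\varphi$ by convexity. With $\alpha$ as in Eq. (10), the terms proportional to $\tan\alpha$ cancel in Eq. (A1). What remains is $\mathcal F\le\mathcal F_{\max}$.

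### 2. Slow ramps

For $k\le\pi/3$, extend the ramp to $g=\pm\infty$. On the added parts $|g-\cos k|\ge1/2$, so by Eq. (1) the angles change by $O(1/\tau)$. For $k>\pi/3$ the gap stays bounded below throughout the ramp. Uniformly in $k$, we therefore have

$$\vartheta_k=\theta(\sqrt\tau\sin k)\,\mathbf 1_{k\le\pi/3}+O(1/\tau).\tag{A2}$$

Inserting this into $c_*=\frac1{2\pi}\int_0^\pi\vartheta_k\,dk$ gives Eq. (11). Expanding the arcsine gives

$$I=\frac1{\sqrt2}\sum_{j\ge0}\binom{2j}{j}\frac{4^{-j}}{(2j+1)^{3/2}}.$$

To see that the threshold is sharp, use $f=(\varphi-\alpha)_+\le\varphi^2/(4\alpha)\le\sin^2\varphi/\alpha$ in Eq. (A1). Then

$$n\ge2\alpha\Big[\frac1N\sum_{k>0}(\vartheta_k-\alpha)_+-c\Big].$$

By Eq. (A2), a small fixed $\alpha$ makes the first term in brackets exceed $(1-\delta/2)c_*$ for large $\tau$. Thus $c\le(1-\delta)c_*$ implies $n\ge\alpha\delta c_*$.

### 3. Impulse CD driving

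The CD term of mode $k$ has norm $\dot g\sin k/[2(g^2-2g\cos k+1)]$. Integrating over $k$ gives

$$c_{\rm imp}=\frac1{4\pi}\int_{|g-1|\le(2\tau)^{-1/2}}\frac{dg}g\ln\frac{1+g}{|1-g|},$$

from which Eq. (12) follows.

Now let $\tau\to\infty$ at fixed $\kappa$. In the adiabatic frame, the coupling $\kappa/[2(s^2+\kappa^2)]$ acts only for $|s|>1/\sqrt2$. Its integral is $O(\kappa)$, so the first Dyson term dominates as $\kappa\to0$. The transition amplitude has modulus

$$\kappa\int_{1/\sqrt2}^\infty\frac{\cos s^2}{s^2}\,ds+o(\kappa).$$

The integral equals $\sqrt2\cos\frac12-2\int_{1/\sqrt2}^\infty\sin s^2\,ds\approx0.22$. The amplitude is therefore nonzero on an interval of $\kappa$, and Fatou's lemma gives $\liminf_{\tau\to\infty}\sqrt\tau\,n>0$.

## Appendix B: Lower bound for finite-range controls

That locality and spin-flip symmetry obstruct ordering is known from Ref. [17]. To obtain Eq. (14) we need a light cone governed by the cost, and a way to discount the long adiabatic parts of the ramp.

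### 1. A light cone with two scales

Let $\mathcal U$ be generated by $H=H_0+V$ over a time $T$, with arbitrary $g(t)$ and an admissible $V$ of range $M$ and cost $c$. We show that, for large $N$, there is an integer $r\le4M+1000(T+M^2c)$ such that

$$\|[\mathcal U\sigma_0^z\mathcal U^\dagger,B]\|\le\tfrac12\|B\|\tag{B1}$$

for every $B$ supported at distance at least $r$ from site $0$. A direct use of the Lieb-Robinson bound [18] would multiply $T$ by $M$, so we treat $H_0$ and $V$ separately.

*Local norms.* For an interval $X$, let $V_X$ be the part of $V$ made of strings inside $X$. Place $\lfloor N/(|X|+M)\rfloor$ translates of $X$ on the ring, with gaps of at least $M$ sites. The normalised partial trace over the gaps does not increase the norm. It maps $V$ to the sum of the translates of $V_X$. These have disjoint supports and identical spectra, so their norms add. Hence

$$\|V_X\|\le2(|X|+M)\|V\|/N.\tag{B2}$$

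*Time slices.* Divide the evolution into $J\le1+500(T/M+Mc)$ slices, each of duration at most $M/500$ and cost at most $1/(500M)$. Put $A(t)=\mathcal U(t)\sigma_0^z\mathcal U^\dagger(t)$. Let $\Gamma(x,t)\le2$ be the supremum of $\|[A(t),B]\|$ over all $B$ with $\|B\|\le1$ supported at distance at least $x$.

Fix such a $B$ with $x>2M$, and a time $t_1$ in a slice that starts at $t_0$. Let $Y=V_{X_+}+V_{X_-}$ with $X_\pm=\pm[x-2M,x+M]$. Let $h$ be the sum of the two Ising bonds that join distances $x-M-1$ and $x-M$. Define $B(t)$ by

$$\dot B=-i[H-Y-h,B],\qquad B(t_1)=B.$$

This Hamiltonian decouples the sites at distance at least $x-M$ from the others, so $B(t)$ stays supported on them.

For $x-M\le y<x$, the only remaining terms that cross from distance $\le y$ to distance $>y$ are two Ising bonds. Let $E(y,t)$ be the supremum of $\|[O,B(t)]\|$ over all $O$ with $\|O\|\le1$ supported within distance $y$. The usual Lieb-Robinson step gives $E(y,t)\le4\int_t^{t_1}E(y+1,t')\,dt'$. Iterating $M$ times,

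$$\|[h,B(t)]\|\le\frac{4\,[4(t_1-t)]^M}{M!}.$$

The integral of this over the slice is at most $4e/500$. Equation (B2) gives $\|Y\|\le20M\|V\|/N$. Therefore

$$\int_{t_0}^{t_1}\|[Y+h,B(t)]\|\,dt\le\frac{40+4e}{500}<\frac18.$$

*Iteration.* We have $\partial_t[A,B]=-i[H,[A,B]]+i[A,[Y+h,B]]$, and $[Y+h,B]$ is supported at distance at least $x-2M$. It follows that

$$\Gamma(x,t_1)\le\Gamma(x-M,t_0)+\tfrac18\sup_{t_0\le t\le t_1}\Gamma(x-2M,t).$$

Set $r=2M(J+1)$ and take $N\ge8r$. Let $\Gamma_j$ be the supremum of $2^{x/M}\Gamma(x,t)$ over $0\le x\le r$ and the first $j$ slices, so that $\Gamma_0\le2$. Distances $x\le2M$ contribute at most $8$, and hence $\Gamma_j\le\max(8,\,2\Gamma_{j-1}+\Gamma_j/2)$. This gives $\Gamma_J\le2\cdot4^J$, and so $\Gamma(r,T)\le1/2$, which is Eq. (B1).

### 2. Order and disorder

Apply $\mathcal U$ to a translation-invariant state. Let $\nu_i=(1-\langle\sigma_0^z\sigma_1^z\rangle)/2$ be the initial density of kinks, and $\nu_f=(1-\langle\sigma_0^x\rangle)/2$ the final density of flipped spins. Define

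$$O=\mathcal U\sigma_0^z\sigma_{2r}^z\mathcal U^\dagger,\qquad P=\prod_{|i|<r}\sigma_i^x.$$

Union bounds give $\langle O\rangle\ge1-4r\nu_i$ and $\langle P\rangle\ge1-4r\nu_f$ in the final state.

The operator $\mathcal U\sigma_0^z\mathcal U^\dagger$ anticommutes with $\Pi$. Applying Eq. (B1) to $B=\Pi P$ shows that its anticommutator with $P$ has norm at most $1/2$. The commutator of $\mathcal U\sigma_{2r}^z\mathcal U^\dagger$ with $P$ also has norm at most $1/2$. Thus $\|\{O,P\}\|\le1$ and $(O+P)^2\le3$. Since $2-\sqrt3>1/4$,

$$\nu_i+\nu_f\ge\frac1{16r}.\tag{B3}$$

### 3. Shortening the ramp

Consider evolution under $H_0$ alone, with mode transition amplitudes $b_k$, and put $\mu^2=\pi^{-1}\int_0^\pi|b_k|^2dk$. The quasiparticle operators transform as $\gamma_k\to a_k\gamma_k+b_k\gamma_{-k}^\dagger$ with $|a_k|\le1$. By Minkowski's inequality, the square root of the quasiparticle density changes by at most $\mu$ as $N\to\infty$. This holds in every state, Gaussian or not.

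For $g\ge0$ and $|g-1|\ge\epsilon$, the gap of Eq. (9) is at least $4\max(\epsilon,\sin k)$. On a linear segment in this region, Eq. (1) gives

$$|b_k|\le\frac{|\dot g|}{4\max(\epsilon,\sin k)^2},\qquad\mu\le C|\dot g|\,\epsilon^{-3/2}.\tag{B4}$$

Set $T=\Lambda(T_w+\sqrt\tau+M+M^2c)$, with $\Lambda\ge1$ to be chosen, and $\epsilon=\min(1,2T/\tau)$. The central part of the ramp, $|g-1|\le\epsilon$, lasts at most $2T$ and contains the whole control.

Build an auxiliary protocol that keeps this central part but has faster outer branches (cf. Ref. [19]). It traverses $2^j\epsilon\le|g-1|\le2^{j+1}\epsilon$ at speed $2^{5j/4}\epsilon/T$, for $j=0,1,\dots$. Each branch lasts at most $T\sum_j2^{-j/4}<7T$. Summing Eq. (B4) over its segments gives

$$\mu\le\mu_0:=\frac C{T\sqrt\epsilon}.$$

The first branch starts at $g=0$, where quasiparticles are kinks. The second ends at a $g$ so large that the remaining Bogoliubov rotation to flipped spins can be absorbed in $\mu_0$. The outer parts of the true ramp, if present, have speed $\epsilon/T$ and also satisfy $\mu\le\mu_0$.

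Take the true state at the entrance of the central part and evolve it backwards along the first fast branch. Use the result as the initial state of the auxiliary protocol. Then $\nu_i\le4\mu_0^2$. The two protocols share the same state throughout the central part, so $\sqrt{\nu_f}\le\sqrt n+2\mu_0$.

The auxiliary protocol lasts at most $16T$, so $r\le C_1T$ with $C_1$ independent of $\Lambda$. Equation (B3) becomes

$$2n+12\mu_0^2\ge\frac1{16C_1T}.$$

Finally, $\mu_0^2T\le C\max(1/T,\tau/T^2)\le C/\Lambda$. A sufficiently large absolute $\Lambda$ gives $n\ge1/(64C_1T)$, which is Eq. (14).

## Appendix C: Construction of the finite-range pulses

We use controls $V_k=v_x\sigma^x+v_y\sigma^y+v_z\sigma^z$, where the $v$'s are real trigonometric polynomials in $k$ of degree at most $M$, with $v_x,v_y$ odd and $v_z$ even. In spin language these consist of a transverse field and strings $\sigma_i^{y,z}\sigma_{i+1}^x\cdots\sigma_{i+m-1}^x\sigma_{i+m}^{y,z}$ with $m\le M$, so they are admissible.

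Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $L^1$ and $L^2$ norms on $0<k<\pi$. As $N\to\infty$, the norm per spin tends to $\|V_k\|_1/2\pi$ in both parity sectors. A *pulse* is such a control run with $H_0$ absent. Its cost is unchanged when it is compressed in time. When pulses are concatenated, their costs add and the errors of their propagators at most add.

### 1. The ideal kick

For $k\le\pi/3$, let $U_k$ be the propagator of Eq. (3) from the crossing $s=0$ to $s_k=\sqrt\tau(1-\cos k)$, which corresponds to $t=0$. Define

$$G_k=U_k\,G(\sqrt\tau\sin k)\,U_k^\dagger,$$

and put $G_k=0$ for $k>\pi/3$. By Eq. (7) and the argument for Eq. (A2), the kick $e^{-iG_k}$ at $t=0$ leaves excitation amplitudes $O(1/\tau)$. Its cost is $c_*+O(1/\tau)$.

As functions of $y=\sqrt\tau k$, both $\kappa$ and $s_k$ are at most $y$, and all their derivatives are bounded by $1$. By Duhamel's formula, the derivatives of $U_k$ grow at most polynomially in $y$, uniformly in $\tau$. So do those of $\chi$. The function $\theta$ is smooth on $[0,\infty)$, with Gaussian decay of all derivatives, and $\kappa\ge y/2$. Hence, on $0<k\le\pi/3$,

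$$\|k^l\partial_k^lG_k\|\le C_l\,e^{-\sqrt\tau k},\qquad l=0,1,\dots\tag{C1}$$

The odd extension of $G_k$ jumps at $k=0$, so truncating its Fourier series resolves only $k\gtrsim1/M$. We reach smaller momenta one dyadic shell at a time.

### 2. One momentum shell

**Lemma.** *Let $0<\eta\le1$ and $K\le\eta^{1/20}/100$. Let $F(k)$ be a traceless Hermitian $2\times2$ matrix function supported in $[K/2,2K]$, with $\|\partial_k^lF\|\le C_lK^{-l}$ for all $l$. For each $M\ge1$ there is a pulse of range $M$ whose propagator $W$ and cost satisfy*

$$\|W-e^{-iF}\|_2\le C\sqrt K(\eta+K^2),\qquad\text{cost}\le\frac{\|F\|_1}{2\pi}+\frac{C\eta^{-5/4}}{KM^2}.\tag{C2}$$

*Proof.* Suppose first that $KM\ge\eta^{-1/20}$. Extend the components of $F$ to negative $k$ with the required parities, and let $F_M$ be their de la Vallée Poussin mean of degree at most $M$. Jackson's theorem [20] states that $\|F-F_M\|_b\le C_lM^{-l}\|\partial_k^lF\|_b$ for $b=1,2$. Apply $F_M$ for unit time. The choice $(b,l)=(2,20)$ bounds the error, and $(1,2)$ bounds the cost.

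Now suppose that $KM<\eta^{-1/20}$. We adapt the Fourier synthesis method of ensemble control [21], with momentum filters that keep the cost low.

*Filters.* If $M\ge168$, put $m=\lfloor\min(M/168,\ \eta^{1/20}/(100K))\rfloor\ge1$ and

$$w=\Big[\frac{\sin mk}{2m\sin(k/2)}\Big]^4,\qquad p=w\sin k,\qquad q=w^{42}.$$

If $M<168$, put $m=1$, $w=1$, $p=\sin k$ and $q=\cos^2(k/2)$. In both cases $p$ is odd, $q$ is even, and both have degree at most $M$. Also $m\ge\eta^{1/10}M/C$ and $0\le q\le w\le\min(1,C(mk)^{-4})$. Consequently

$$\|p\|_1\le Cm^{-2},\qquad\|q\|_1\le Cm^{-1},\qquad\|w\|_2\le Cm^{-1/2}.\tag{C3}$$

The bracket defining $w$ equals $m^{-1}\sum_{j=1}^m\cos[(j-\frac12)k]$. On $[0,1/(4m)]$ we therefore have, in both cases, $\frac12\le p'\le1$, $q\ge1/C$, $|\partial_k^lp|\le C_lm^{l-1}$ and $|\partial_k^lq|\le C_lm^l$. This interval contains the support of $F$. The equation $q\,\Phi(p)=F$ on it defines a matrix function $\Phi=\sum_\alpha\Phi_\alpha\sigma^\alpha$, supported in $[K/4,2K]$, with $\|\partial^l\Phi\|\le C_lK^{-l}$.

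*Spurious resonances.* Let $\tilde F=q\,\Phi(p)$ on all of $(0,\pi)$. It differs from $F$ only where $k>1/(4m)$ and $p\le2K$.

For $M<168$, this set lies within $CK$ of $\pi$, and $q\le CK^2$ on it. Thus $\|\tilde F-F\|_2\le CK^{5/2}$.

For $M\ge168$, we have $w^2\le CmK$ on this set. If $k\le\pi/2$, this follows from $w\le2K/\sin k$. If $k\ge\pi/2$, then $w\le\cos(k/2)\le\sin k$, so $w^2\le p\le2K$. Hence

$$\|\tilde F-F\|_2\le C\|w\|_2(mK)^{41/2}\le C\sqrt K(mK)^{20}\le C\sqrt K\,\eta.$$

It remains to implement $e^{-i\tilde F}$.

*A single sweep.* Put $L=\lceil1/\eta\rceil$, $u_0=\eta^{-1/20}/K$ and

$$f(u)=\frac1\pi\int_0^\infty\Phi_y(p)\sin(up)\,dp .$$

Then $|f|+|f'|/K\le CK(1+K|u|)^{-21}$. A sweep has three steps:

1. Apply $-p\sigma^x/2$ for a time $u_0$.
2. Apply $p\sigma^x/2+f(u)\,q\,\sigma^z/L$ for $-u_0\le u\le u_0$.
3. Repeat step 1.

Its propagator is exactly

$$W_y=\mathcal T\exp\Big[-\frac{iq}L\int_{-u_0}^{u_0}Q(u)\,du\Big],\qquad Q=f(u)\big[\cos(up)\,\sigma^z+\sin(up)\,\sigma^y\big].$$

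Fourier inversion gives $\int_{\mathbb R}Q\,du=\Phi_y(p)\sigma^y$.

Let $\rho=\min(1,K/p)$. Estimating either directly or after one integration by parts, the integral of $Q$ over any interval is $O(\rho)$, and its integral over $|u|>u_0$ is $O(\eta\rho)$. Integrating the Dyson equation by parts bounds everything beyond first order by

$$2\Big(\frac qL\Big)^2\sup_u\Big\|\int_{-u_0}^uQ\Big\|\int|f|\,du\le\frac{Cq\rho}{L^2}.$$

Therefore $W_y=1-iq\Phi_y(p)\sigma^y/L+O(q\rho\eta/L)$.

The sweep $W_x$ is obtained by replacing $\Phi_y$ with $\Phi_x$ and $\sigma^x$ with $-\sigma^y$. For $W_z$, take $f$ to be the cosine transform of $\Phi_z$.

*Error and cost.* Since $\|\tilde F\|\le Cq\rho$, we have $W_xW_yW_z=e^{-i\tilde F/L}+O(q\rho\eta/L)$. Thus

$$W=(W_xW_yW_z)^L=e^{-i\tilde F}+O(q\rho\eta).$$

Because $q\rho\le\min(1,K/\sin k)$, the error has $L^2$ norm at most $C\sqrt K\eta$. By Eq. (C3), the cost is at most

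$$C\Big(\frac{Lu_0}{m^2}+\frac1m\Big)\le\frac{C\eta^{-21/20}}{Km^2}\le\frac{C\eta^{-5/4}}{KM^2}.\qquad\square$$

### 3. Summing the shells

Choose a smooth $\zeta\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}x)=1$ for $x>0$. For $\sqrt\tau\le R\le\tau^2$, set

$$K_j=2^j/R,\qquad\eta_j=2^{-2j/3},\qquad F_j=\zeta(k/K_j)\,G_k,$$

for $j=0,\dots,j_{\max}$, where $j_{\max}$ is the largest index with $K_j\le\tau^{-2/5}$.

Equation (C1) supplies the derivative bounds of the lemma, uniformly in $j$, $R$ and $\tau$. Its other hypothesis holds for large $\tau$, since $\eta_j^{1/20}\ge\tau^{-1/15}$.

At each $k$ the $F_j$ commute, so $\prod_je^{-iF_j}=e^{-iG_k}$ for $1/R\le k\le K_{j_{\max}}$. Smaller momenta contribute at most $2R^{-1/2}$ to the $L^2$ error. At larger momenta $\|G_k\|\le C/\tau$ by Eq. (C1). Concatenating the pulses of the lemma therefore gives a propagator with

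$$\|W-e^{-iG_k}\|_2\le\frac C{\sqrt R}\sum_j2^{-j/6}+C\sum_jK_j^{5/2}+\frac C\tau\le\frac C{\sqrt R}.$$

Here we used $\sum_jK_j^{5/2}\le C/\tau$ and $R\le\tau^2$. Since $\sum_j\|F_j\|_1\le\|G_k\|_1$, the total cost is at most

$$c_*+\frac C\tau+\frac{CR}{M^2}\sum_j2^{-j/6}.$$

Finally, compress the whole sequence into $0\le t\le1/\tau$, which lies in the impulse regime. As $\|H_k\|\le6$, restoring $H_0$ changes each amplitude by $O(1/\tau)$. Hence

$$\sqrt{\pi n}\le\|W-e^{-iG_k}\|_2+\frac C\tau\le\frac C{\sqrt R},$$

which proves Eq. (15).
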